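\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BT}{\mathbb T}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ch}{\mathrm{Ch}}\newcommand{\AJ}{\mathrm{AJ}}
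\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\ol}{\overline}\newcommand{\wt}{\widetilde}

\subjclass[2010]{Primary 14C25, 11G09. Secondary 11G40, 14C15, 14H45.}

\begin{document}
\title[Modified diagonal cycles and Drinfeld modular curves]{Modified diagonal cycles and the Beilinson--Bloch conjecture for a family of Drinfeld modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Beilinson--Bloch conjecture for zero-cycles and one-cycles on every power of the curve $(x^q-x)(y^q-y)=t$ over $\BF_q(t)$, a Drinfeld modular curve of genus $g=(q-1)^2$ and gonality $q$. In particular, its fourth and higher modified diagonal cycles vanish, although the gonality is unbounded. The Gross--Schoen cycle vanishes only for $q\leq 3$. Its translates span all homologically trivial one-cycles on the triple product, and give a subspace of the Griffiths group of dimension asymptotic to $g^3/2$.
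\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, Chow groups have rational coefficients. Let $X$ be a smooth projective geometrically connected curve with a rational point $e$. For a nonempty subset $I\subset\{1,\dots,n\}$, let $\Delta_I\subset X^n$ be the curve on which the coordinates in $I$ agree and the others equal $e$. The $n$-th modified diagonal cycle is
$$
\Gamma^n(X,e)=\sum_{I\neq\emptyset}(-1)^{n-|I|}\Delta_I\in \Ch_1(X^n).
$$
For $n=3$ it is the cycle of Gross and Schoen \cite{GS}. Qiu \cite{Qiu} calls $X$ \emph{critical} if this cycle vanishes when $e$ is proportional to the canonical class, and conjectures that only finitely many Shimura curves are critical. For modular curves, see \cite{KLQY,LR}. Other recent vanishing and non-vanishing results are in \cite{QZ1,QZ2,SS}.

One reason to study this cycle on a Shimura curve is its expected relation to triple product $L$-functions \cite{GK}. That relation belongs to a conjecture about the whole Chow group, which we state over a global function field $K$. Fix a prime $\ell$ invertible in $K$.

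\begin{conj}[Beilinson \cite{Bei}, Bloch \cite{Blo}]\label{conj:BB}
Let $V$ be a smooth projective variety over $K$.

(1) The space $\Ch^r(V)$ is finite dimensional, and the Abel--Jacobi map
$$\AJ:\Ch^r(V)_{\hm}\otimes\BQ_\ell\to H^1\big(K,H^{2r-1}(V_{\ol K},\BQ_\ell(r))\big)$$
on homologically trivial cycles is injective.

(2) We have $\dim \Ch^r(V)_{\hm}=\ord_{s=r}L(H^{2r-1}(V),s)$.
\end{conj}

For $n\geq 4$, both the cohomology class and the Abel--Jacobi class of $\Gamma^n(X,e)$ are zero for degree reasons. So (1) predicts that $\Gamma^4(X,e)=0$ for \emph{every} curve over a global field.

The general vanishing theorems need $n$ to grow with the curve. The cycle is algebraically trivial when $n$ exceeds the gonality, and it is zero when $n\geq g+2$; see \cite{CvG,MY,Voi}. For curves over finite fields it is zero for $n\geq3$ by Soul\'e \cite{Sou}. For Shimura curves, Qiu \cite{QiuFP} proved the vanishing of the Faber--Pandharipande zero-cycle, another consequence of (1). We know of no earlier non-isotrivial curves of unbounded gonality for which $\Gamma^4$ is proved to vanish. Broe \cite{Br1,Br2} has recently established cases of Conjecture \ref{conj:BB}, including some non-isotrivial ones.

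\subsection{}\label{1.2}
Let $q$ be a power of a prime $p$. Let $X_q\subset\BP^1\times\BP^1$ be the curve over $\BF_p(t)$ with affine equation
\begin{equation}\label{eq:X}
(x^q-x)(y^q-y)=t,
\end{equation}
and let $e=(0,\infty)$. This is the Artin--Schreier--Mumford curve \cite{CKK,KM}. It is non-isotrivial, of genus $g=(q-1)^2$ and gonality $q$. With $t=1/T$, it is the Drinfeld modular curve of level $\Gamma(T)\cap\Gamma_0(T^2)$ (Proposition \ref{prop:modular}), so it is a Shimura curve over a function field.

\begin{thm}\label{thm:BB}
Let $\kappa$ be any finite field of characteristic $p$, and let $K=\kappa(t)$. For all $q$ and all $n\geq1$, Conjecture \ref{conj:BB} holds for zero-cycles and for one-cycles on $X_q^n$ over $K$. In particular, it holds for $X_q^3$ in every codimension.

Moreover, $\Ch_0(X_q^n)=\BQ$, and no nonzero element of $\Ch_1(X_q^n)$ becomes algebraically trivial over $\ol K$.
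\end{thm}

This decides the vanishing of all the modified diagonal cycles with $n\geq 3$.

\begin{thm}\label{thm:diag}
(1) For all $q$ and all $n\geq4$, we have $\Gamma^n(X_q,e)=0$.

(2) We have $\Gamma^3(X_q,e)=0$ if and only if $q\leq3$. For $q\geq4$, this cycle has infinite order modulo algebraic equivalence.
\end{thm}

Thus, within this family, the finiteness proposed in \cite{Qiu} holds for $\Gamma^3$ and fails for $\Gamma^4$. Next, the Gross--Schoen cycle accounts for the whole order of vanishing of the $L$-function.

\begin{thm}\label{thm:rank}
Over $K=\BF_q(t)$, the space $\Ch^2(X_q^3)_{\hm}$ is spanned by the translates of $\Gamma^3(X_q,e)$ under $\Aut(X_q)^3$, and
$$
\dim\Ch^2(X_q^3)_{\hm}=\ord_{s=2}L(H^3(X_q^3),s)=\tfrac12(q-1)^4(q-2)(q-3).
$$
\end{thm}

These three theorems will be proved in \S\ref{proofs}.

\subsection{}
The proofs rest on one observation. Spread out $X_q^n$ over the $t$-line and fix a character of the group of translations. The resulting piece of the Chow group is governed by an Artin--Schreier cover whose equation is \emph{linear} in two of the variables. This makes the one-cycles in that piece a quotient of $\Ch_0(Z)$, for an explicit affine variety $Z$ over $\ol\BF_p$. If $n\geq4$, then $Z$ has positive dimension and $\Ch_0(Z)=0$. If $n=3$, then $Z$ has length two, and it also determines the $L$-function.

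Summing over a linear variable is a standard step in computing moments of Kloosterman sums (see \cite{FSY}), and its cohomological form is known as dimensional reduction \cite{Dav}. Chow motives of Artin--Schreier curves over finite fields are studied in \cite{OY}. Here the reduction is used to move the small diagonal in an algebraic family defined over a finite field.

The same idea applies to curves with any number of moduli. Over a field of transcendence degree $d$ over $\BF_p$, the Bloch--Beilinson conjectures predict that $\Gamma^n=0$ for $n\geq d+3$. After rescaling $x$, each curve in the next theorem is defined over such a field.

\begin{thm}\label{thm:sparse}
Let $K$ be any field containing $\BF_q$. Let $f\in xK[x]$ have degree prime to $p$ and at most $d+1$ nonzero terms. Let $X$ be the smooth projective model of $y^q-y=f(x)$, and let $e$ be its point at infinity. Then $\Gamma^n(X,e)=0$ for all $n\geq d+3$.
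\end{thm}

The method needs Artin--Schreier covers and the finiteness of class groups over finite fields. It does not prove the conjecture of \cite{Qiu} for Shimura curves over number fields. Nor does it treat Drinfeld modular curves of general level.

\subsection{}
In Section 2, we describe the curves and decompose the Chow groups of their powers. In Section 3, we prove the vanishing results. In Section 4, we classify the remaining one-cycles. The appendix collects the facts on Kloosterman sheaves that we use.

\section{Drinfeld modular curves of Artin--Schreier--Mumford type}

In this section, we record the geometry of $X=X_q$ and reduce the study of its powers to that of certain isotypic components.

We write $k=\BF_q$, $\Lambda=\ol\BQ_\ell$ and $K_0=\ol k(t)$, and we fix a nontrivial character $\psi:k\to\Lambda^\times$. We extend scalars to $\Lambda$ whenever we take isotypic components. Chow groups inject under algebraic extensions of the base field and satisfy Galois descent. So we work over $K_0$ unless another field is named.

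\subsection{Geometry}
Equation \eqref{eq:X} defines a family $\cX\to\BG_m$ of curves of bidegree $(q,q)$ over the $t$-line. Let $\cY\subset\cX$ be the affine part, and let $Y\subset X$ be its generic fiber. We call the $2q$ points $(\alpha,\infty)$ and $(\infty,\beta)$, for $\alpha,\beta\in k$, the cusps. They form the complement of $Y$.

\begin{lem}\label{lem:geom}
(1) The family $\cX\to\BG_m$ is smooth. The curve $X$ is non-isotrivial, of genus $(q-1)^2$ and gonality $q$.

(2) Every cusp equals $e$ in $\Ch_0(X)$, and the canonical class is $(2g-2)e$.
\end{lem}
\begin{proof}
On $\cY$, the derivative of \eqref{eq:X} in $x$ is the unit $-(y^q-y)$. With $\xi=1/x$, the equation becomes $(1-\xi^{q-1})(y^q-y)=t\xi^q$, whose derivative in $y$ is $-1$ at $\xi=0$. The case $y=\infty$ is symmetric, and $(\infty,\infty)$ is not on the curve. This proves smoothness. At $t=0$ the curve degenerates to a nodal union of $2q$ lines, so its Jacobian has toric reduction and $X$ is not isotrivial.

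By adjunction, the canonical bundle is the restriction of $\cO(q-2,q-2)$, which gives the genus. The sections of this bundle separate subschemes of length at most $q-1$. By Riemann--Roch, no divisor of degree less than $q$ moves in a pencil. Since $x$ has degree $q$, the gonality is $q$.

Finally, $x^*(\alpha)=q(\alpha,\infty)$, $y^*(\beta)=q(\infty,\beta)$ and $x^*(\infty)=\sum_\beta(\infty,\beta)$. This gives (2).
\end{proof}

\begin{prop}\label{prop:modular}
Put $t=1/T$. Over $k(T)$, the curve $Y$ classifies quadruples $(\phi,P_1,P_2,R)$, where $\phi$ is a Drinfeld $k[T]$-module of rank $2$, $(P_1,P_2)$ is a basis of $\phi[T]$, and $R\in\phi[T^2]/kP_1$ satisfies $\phi_T(R)=P_1$. That is, $X$ is the Drinfeld modular curve of level $\Gamma(T)\cap\Gamma_0(T^2)$.
\end{prop}
\begin{proof}
There is a unique coordinate $\xi$ on the additive group underlying $\phi$ in which $P_1=1$. Let $x$ be the coordinate of $P_2$, so that $u=x^q-x$ is invertible. The polynomial $\phi_T$ is determined by its kernel $k+kx$ and its linear coefficient $T$. Hence
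$$\phi_T(\xi)=Tu(\eta^q-\eta),\qquad \eta=(\xi^q-\xi)/u.$$
The function $\eta$ is a coordinate on the quotient by $kP_1$. So $R$ amounts to a value $y$ of $\eta$ with $Tu(y^q-y)=1$, which is \eqref{eq:X}. The construction is clearly reversible.
\end{proof}

\subsection{Decomposition of Chow groups}
Define orthogonal idempotent correspondences
$$\pi_0=X\times e,\qquad \pi_2=e\times X,\qquad \pi_1=\mathrm{id}-\pi_0-\pi_2.$$
Here $\pi_0$ acts as pushforward along the constant map to $e$. Put
$$C_d(n)=\pi_1^{\otimes n}\Ch_d(X^n).$$
Applying $\pi_0$, $\pi_1$ or $\pi_2$ in each factor, we get
\begin{equation}\label{eq:dec}
\Ch_0(X^n)=\bigoplus_{I}C_0(|I|),\qquad
\Ch_1(X^n)=\bigoplus_{I}C_1(|I|)\oplus\bigoplus_{i\notin I}C_0(|I|).
\end{equation}
Here $I$ runs over the subsets of $\{1,\dots,n\}$, and the last sum is over pairs $(i,I)$. Note that $C_0(0)=\BQ$ and $C_1(0)=C_1(1)=0$.

Let $\Delta\subset X^n$ be the small diagonal. By definition, $\Gamma^n(X,e)=(\pi_1+\pi_2)^{\otimes n}\Delta$. Applying $\pi_2$ in the first factor turns $\Delta$ into $X\times(e,\dots,e)$, and both $\pi_1$ and $\pi_2$ kill $e$. So for $n\geq2$,
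\begin{equation}\label{eq:gamma}
\Gamma^n(X,e)=\pi_1^{\otimes n}\Delta.
\end{equation}
This identity holds for any pointed curve.

The group $G=k^2$ acts on $X$ by translating $x$ and $y$. For $a,b\in k$, let $\pi_{a,b}$ be the projector of the character $(\alpha,\beta)\mapsto\psi(a\alpha+b\beta)$.

\begin{lem}\label{lem:proj}
We have $\pi_1=\sum_{ab\neq0}\pi_{a,b}$.
\end{lem}
\begin{proof}
The map $x:X\to\BP^1$ is the quotient by $0\times k$, and $x^*(0)=qe$. Hence
$$\sum_a\pi_{a,0}=\tfrac1q(x\times x)^*\Delta_{\BP^1}=\pi_0+\pi_2.$$
Similarly $\sum_b\pi_{0,b}=\pi_0+\pi_2$, by Lemma \ref{lem:geom} (2). Multiplying these idempotents gives $\pi_{0,0}=\pi_0+\pi_2$. So the other $\pi_{a,b}$ with $ab=0$ vanish.
\end{proof}

Call a character $\chi=(a_i,b_i)_{1\leq i\leq n}$ of $G^n$ \emph{generic} if every $a_ib_i$ is nonzero. By the lemma,
\begin{equation}\label{eq:chi}
C_d(n)\otimes\Lambda=\bigoplus_{\chi\ \mathrm{generic}}\Ch_d(X^n)^\chi.
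\end{equation}

\section{Vanishing of modified diagonal cycles}

In this section, we bound each summand of \eqref{eq:chi} by a Chow group of a variety over $\ol k$. Then we deduce the vanishing results.

\subsection{Reduction to the constant field}\label{reduction}
Fix $n\geq1$ and a generic character $\chi$. Let $\cX^{(n)}$ and $\cY^{(n)}$ be the fiber powers over $\BG_m$, viewed as $\ol k$-varieties of dimension $n+1$.

Each cusp is fixed by $k\times0$ or by $0\times k$. So the locus where the $i$-th coordinate is a given cusp is fixed pointwise by a subgroup of $G^n$ on which $\chi$ is nontrivial. The cycles supported on it therefore have zero $\chi$-component. By localization we get
\begin{equation}\label{eq:open}
\Ch_{d+1}(\cY^{(n)})^\chi\twoheadrightarrow\Ch_d(Y^n)^\chi\simeq\Ch_d(X^n)^\chi.
\end{equation}

Put $u_i=x_i^q-x_i$ and $v_i=y_i^q-y_i$. The variety $\cY^{(n)}$ is a $G^n$-torsor over the torus $u_1v_1=\dots=u_nv_n\neq0$. We write this torus as
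$$U=\BG_m^2\times\BT,\qquad \BT=\{\lambda\in\BG_m^n:\lambda_1=1\},$$
by means of $u_i=s\lambda_i$ and $v_i=r/\lambda_i$, where $(s,r)\in\BG_m^2$. Then $t=sr$. Define
$$A(\lambda)=\sum_i a_i\lambda_i,\qquad B(\lambda)=\sum_i b_i/\lambda_i,\qquad Z=Z_\chi=\{A=B=0\}\subset\BT.$$
The function $z=\sum_i(a_ix_i+b_iy_i)$ on $\cY^{(n)}$ satisfies
\begin{equation}\label{eq:AS}
z^q-z=sA(\lambda)+rB(\lambda).
\end{equation}
Let $\wt U\to U$ be the $k$-torsor defined by \eqref{eq:AS}. It is the quotient of $\cY^{(n)}$ by the kernel of the surjection
$$G^n\to k,\qquad(\alpha_i,\beta_i)_i\mapsto\sum_i(a_i\alpha_i+b_i\beta_i).$$
Since $\chi$ is the composition of this surjection with $\psi$, pushforward along $\rho:\cY^{(n)}\to\wt U$ gives an isomorphism
\begin{equation}\label{eq:rho}
\Ch_{d+1}(\cY^{(n)})^\chi\simeq\Ch_{d+1}(\wt U)^\psi.
\end{equation}

Equation \eqref{eq:AS} also defines a $k$-torsor $\wt V$ over $V=\BA^2\times\BT$, which contains $\wt U$ as an open subset. Over $\BA^2\times Z$, it has the section $z=0$.

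\begin{lem}\label{lem:linear}
Pushing forward along this section and taking $\psi$-components gives a surjection
$$\Ch_{d-1}(Z)\otimes\Lambda=\Ch_{d+1}(\BA^2\times Z)\otimes\Lambda\twoheadrightarrow\Ch_{d+1}(\wt V)^\psi.$$
On $\ell$-adic Borel--Moore homology, it gives an isomorphism $H_*(\BA^2\times Z)\simeq H_*(\wt V)^\psi$.
\end{lem}
\begin{proof}
Stratify $\BT$ by $\BT_1=\{A\neq0\}$, $\BT_2=\{A=0,B\neq0\}$ and $Z$. Over $\BT_1$ we can solve \eqref{eq:AS} for $s$. So the part of $\wt V$ over $\BT_1$ is $\BA^2\times\BT_1$, with coordinates $(z,r)$, and $k$ acts by translating $z$. By homotopy invariance, $k$ acts trivially on its Chow groups and on its homology. Hence their $\psi$-components vanish. Solving for $r$ gives the same conclusion over $\BT_2$.

Over $Z$ the torsor is trivial, so its $\psi$-component is one copy of the Chow group, or of the homology, of $\BA^2\times Z$. The localization sequences give the lemma.
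\end{proof}

Restrict from $\wt V$ to $\wt U$, and combine the lemma with \eqref{eq:rho} and \eqref{eq:open}. We obtain the following.

\begin{prop}\label{prop:reduce}
For every $d\geq0$ there is a surjection
$$\Ch_{d-1}(Z_\chi)\otimes\Lambda\twoheadrightarrow\Ch_d(X^n)^\chi.$$
\end{prop}

For $\lambda\in Z(\ol k)$, let $z_\lambda\in\Ch_1(X^n)^\chi$ be the image of $[\lambda]$. It comes from the $\psi$-component of the surface
$$S_\lambda=\BG_m^2\times\{\lambda\}\times\{z=0\}\subset\wt U.$$

\subsection{Zero-cycles and one-cycles}

\begin{thm}\label{thm:vanish}
We have $C_0(n)=0$ for $n\geq1$, and $C_1(n)=0$ for $n\geq4$.
\end{thm}
\begin{proof}
The first assertion is the case $d=0$ of Proposition \ref{prop:reduce}.

Let $n\geq4$. The affine variety $Z$ is cut out by two equations in a torus of dimension $n-1$. So all its irreducible components have positive dimension, and each closed point $P$ lies on a closed irreducible curve in $Z$. Let $D^\circ$ be the normalization of this curve, and let $D$ be its smooth completion. Choose $P'\in D^\circ$ above $P$ and $P''\in D\setminus D^\circ$. Every $\ol k$-point of the Jacobian of $D$ is torsion, so $P'-P''$ is torsion. Hence $[P']=0$ in $\Ch_0(D^\circ)$, and $[P]=0$ in $\Ch_0(Z)$. Thus $\Ch_0(Z)=0$, and we conclude by Proposition \ref{prop:reduce} and \eqref{eq:chi}.
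\end{proof}

The space $C_1(2)$ consists of the divisorial correspondences of $X$. It is the endomorphism algebra of the Jacobian, so it is finite dimensional and injects into cohomology. The space $C_1(3)$ is homologically trivial, because $\pi_1^{\otimes3}$ kills $H^4$. So \eqref{eq:dec} gives the following.

\begin{cor}\label{cor:three}
For $n\geq1$, we have $\Ch_0(X^n)=\BQ$ and
$$\Ch_1(X^n)_{\hm}=\bigoplus_{|I|=3}C_1(3).$$
\end{cor}

\subsection{Curves with more moduli}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
In this proof, $X$ denotes the curve of the theorem. We may assume that $K$ is algebraically closed. Write $f=\sum_{j=0}^dt_jx^{m_j}$ with all $m_j\geq1$.

The group $k$ acts by translating $y$. It fixes $e$, and the quotient is the $x$-line. As in Lemma \ref{lem:proj}, $\pi_1$ is the sum of the projectors of the nontrivial characters of $k$. By \eqref{eq:gamma}, it suffices to show that $\Delta^\chi=0$ for each character $\chi=(c_1,\dots,c_n)$ of $k^n$ with all $c_i\neq0$. Since $\Delta$ is invariant under the diagonal copy of $k$, we may assume that $\sum c_i=0$.

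As in \S\ref{reduction}, the function $z=\sum c_iy_i$ identifies $\Ch_1(X^n)^\chi$ with $\Ch_1(W)^\psi$, where $W\to\BA^n_K$ is the torsor
$$z^q-z=\sum_ic_if(x_i)=\sum_{j=0}^dt_j\sum_ic_ix_i^{m_j}.$$
The pushforward of $\Delta$ is $q$ times $L\times\{z=0\}$, where $L\subset\BA^n$ is the diagonal line. Let $Z'\subset\BP^{n-1}_{\ol k}$ be defined by the $d+1$ equations $\sum_ic_ix_i^{m_j}=0$, and let $\widehat Z'$ be its affine cone. Then $W$ contains $\widehat Z'_K\times\{z=0\}$ as a closed subscheme. So it suffices to prove that $[L]=0$ in $\Ch_1(\widehat Z')$, over $\ol k$.

Since $n\geq d+3$, the point $(1:\dots:1)$ lies on an irreducible curve in $Z'$. Let $D$ be its normalization, and let $P\in D$ lie above that point. The class $\cO_D(1)-(\deg\cO_D(1))P$ is torsion. So for some $m,m'>0$, there is a section of $\cO_D(m)$ with divisor $m'P$. View it as a function on the total space of $\cO_D(-1)$. Its divisor is $m$ times the zero section plus $m'$ times the fiber over $P$. The proper map from this total space to $\widehat Z'$ contracts the zero section and maps that fiber isomorphically onto $L$. Hence $m'[L]=0$.
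\end{proof}

\section{Classification of one-cycles on the triple product}

In this section, we return to $X=X_q$ and determine $C_1(3)$. We first find generators and one relation among them. Then we use cohomology to show that there are no other relations.

\subsection{Generators}
Let $n=3$, and let $\chi$ be generic.

\begin{lem}\label{lem:gen}
The scheme $Z$ is finite of length $2$. If $m_\lambda$ is its multiplicity at $\lambda$, then $\sum_\lambda m_\lambda z_\lambda=0$. In particular,
$$\dim\Ch_1(X^3)^\chi\leq|Z(\ol k)|-1.$$
\end{lem}
\begin{proof}
Embed $\BT$ in $\BP^2$. The equation $B=0$ defines the smooth conic
$$b_1\lambda_2\lambda_3+b_2\lambda_1\lambda_3+b_3\lambda_1\lambda_2=0,$$
which meets the coordinate triangle only at its vertices. The line $A=0$ misses these vertices. So the whole intersection, of length $2$, lies in $\BT$.

The part of $\wt U$ over $A=0$ is the smooth threefold $z^q-z=rB(\lambda)$. There $r$ is a unit, and $z^{q-1}-1$ is a unit near $z=0$. So the divisor of the function $z$ is $\sum m_\lambda S_\lambda$. This gives the relation. The bound follows from Proposition \ref{prop:reduce}.
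\end{proof}

For $\mu\in k^\times$, let $\sigma_\mu$ be the automorphism $(x,y)\mapsto(\mu x,y/\mu)$ of $X$.

\begin{lem}\label{lem:translate}
If $\lambda\in Z(k)$, then the $\chi$-component of $(\sigma_{\lambda_1},\sigma_{\lambda_2},\sigma_{\lambda_3})_*\Gamma^3(X,e)$ is $q^2z_\lambda$.
\end{lem}
\begin{proof}
The automorphisms $\sigma_\mu$ fix $e$, so they commute with $\pi_1$. By \eqref{eq:gamma} and Lemma \ref{lem:proj}, we may replace $\Gamma^3(X,e)$ by $\Delta$. The translate of $\Delta$ spreads out to the image of
$$\cY\to\cY^{(3)},\qquad(x,y)\mapsto(\lambda_ix,y/\lambda_i)_i.$$
On this surface we have $u_i=\lambda_i(x^q-x)$ and $z=xA(\lambda)+yB(\lambda)=0$. So $\rho$ maps it onto $S_\lambda$ with degree $q^2$.
\end{proof}

\subsection{Abel--Jacobi classes}
We use the Kloosterman sheaves $\cV_c$ of Appendix \ref{app}, and we write $j:\BG_m\hookrightarrow\BP^1$.

The curve $Y$ is the $G$-torsor over the $u$-line $\BG_m$ given by $x^q-x=u$ and $y^q-y=t/u$. For $ab\neq0$, the cusps contribute nothing to the $(a,b)$-component of cohomology. Hence that component of the first cohomology sheaf of $\cX\to\BG_m$ is $\cV_{ab}$. By Lemma \ref{lem:proj}, this sheaf is the sum of these components.

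So the $\chi$-component of the relative cohomology of $\cX^{(3)}\to\BG_m$ is concentrated in degree $3$, where it equals
$$\cM=\cV_{a_1b_1}\otimes\cV_{a_2b_2}\otimes\cV_{a_3b_3}.$$
This sheaf is pure of weight $3$.

\begin{lem}\label{lem:count}
We have $H^2_c(\BG_m,\cM)=0$ and
$$\dim H^1(\BP^1,j_*\cM)=|Z(\ol k)|-1.$$
\end{lem}
\begin{proof}
Let $Q$ be a power of $q$, and let $\psi_Q=\psi\circ\tr_{\BF_Q/k}$. The trace of Frobenius on $\cV_c$ at $t\in\BF_Q^\times$ is $-\sum_{uv=ct}\psi_Q(u+v)$. By the trace formula, the Frobenius $F$ of $\BF_Q$ satisfies
\begin{align*}
\tr(F|H^1_c)-\tr(F|H^2_c)&=\sum_{\lambda\in\BT(\BF_Q)}\ \sum_{s,r\in\BF_Q^\times}\psi_Q\big(sA(\lambda)+rB(\lambda)\big)\\
&=\sum_{\lambda\in\BT(\BF_Q)}\big(Q\,\mathbf 1_{A(\lambda)=0}-1\big)\big(Q\,\mathbf 1_{B(\lambda)=0}-1\big)\\
&=Q^2|Z(\BF_Q)|-2Q(Q-2)+(Q-1)^2\\
&=Q^2\big(|Z(\BF_Q)|-1\big)+2Q+1.
\end{align*}
Here $H^i_c=H^i_c(\BG_m,\cM)$. The group $H^2_c$ is pure of weight $5$, while $H^1_c$ has weights at most $4$, so no eigenvalues cancel. Hence $H^2_c=0$, and the weight $4$ part of $H^1_c$ has dimension $|Z(\ol k)|-1$. By Lemma \ref{lem:weights}, that part is $H^1(\BP^1,j_*\cM)$.
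\end{proof}

By inflation, $H^1(\BG_m,\cM)$ injects into $H^1(K_0,\cM)$. So we may view $H^1(\BP^1,j_*\cM)$ as a subspace of the latter.

\begin{prop}\label{prop:AJ}
The Abel--Jacobi map induces an isomorphism
$$\Ch_1(X^3)^\chi\simeq H^1(\BP^1,j_*\cM)(2).$$
In particular, the relation in Lemma \ref{lem:gen} is the only relation among the $z_\lambda$.
\end{prop}
\begin{proof}
Recall that the Borel--Moore homology $H_i$ is dual to $H^i_c$, so its weights are at least $-i$. Every point of $\cX^{(3)}\setminus\cY^{(3)}$ has a stabilizer on which $\chi$ is nontrivial. So this boundary has no $\chi$-component in homology. Using $\rho$, Poincar\'e duality and the Leray spectral sequence, we get
$$H_4(\wt U)^\psi(-2)\simeq H_4(\cX^{(3)})^\chi(-2)\simeq H^4(\cX^{(3)})^\chi(2)\simeq H^1(\BG_m,\cM)(2).$$
The $\psi$-component of the class of $S_\lambda$ goes to a class whose restriction to the generic point is $\AJ(z_\lambda)$. By Lemma \ref{lem:weights}, $H^1(\BP^1,j_*\cM)(2)$ corresponds to the subspace of $H_4(\wt U)^\psi$ of lowest weight $-4$.

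Now consider the exact sequence
$$H_4(\wt V)^\psi\to H_4(\wt U)^\psi\to H_3(\wt V\setminus\wt U)^\psi.$$
By Lemma \ref{lem:linear}, the first term is pure of weight $-4$, and it is spanned by the classes of the closures of the $S_\lambda$. The last term has weights at least $-3$. So the classes of the $S_\lambda$ span exactly the weight $-4$ subspace of the middle term.

Thus $\AJ$ maps $\Ch_1(X^3)^\chi$ onto $H^1(\BP^1,j_*\cM)(2)$. By Lemmas \ref{lem:gen} and \ref{lem:count}, the source has dimension at most that of the target. So the map is an isomorphism.
\end{proof}

\subsection{Algebraic equivalence}

\begin{prop}\label{prop:alg}
If $\zeta\in C_1(3)$ is algebraically trivial over $\ol K_0$, then $\zeta=0$.
\end{prop}
\begin{proof}
There are a finite extension $K'/K_0$, a smooth projective curve $D$ over $K'$, a divisor $\delta$ of degree zero on $D$, and a correspondence $\gamma$ from $D$ to $X^3$ with $\zeta=\gamma_*\delta$. We may replace $\gamma$ by $\pi_1^{\otimes3}\circ\gamma$.

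Let $\cH=H^1(X_{\ol K_0},\Lambda)^{\otimes3}(2)$, viewed as a lisse sheaf on $\BG_m$. It is the sum of the sheaves $\cM(2)$ over all generic $\chi$. It is semisimple, and by Lemma \ref{lem:count} it has no nonzero constant subsheaf or quotient.

Let $\cN\subset\cH$ be the sum of the finitely many Galois translates of $\gamma_*H^1(D_{\ol K_0},\Lambda(1))$. By semistable reduction \cite{SGA7}, each inertia group above $t=0$ has an open subgroup whose elements $\sigma$ satisfy $(\sigma-1)^2=0$ on $H^1(D_{\ol K_0},\Lambda)$. So the same holds on $\cN$. Since inertia at $0$ acts unipotently on $\cH$, the identity holds on $\cN$ for the whole inertia group. The slopes of $\cN$ at $\infty$ are at most $1/2$, as are those of $\cH$. Hence $H^1(\BP^1,j_*\cN)=0$ by Lemma \ref{lem:EP}.

Write $\cH=\cN\oplus\cN'$. The $\cN'$-component of $\AJ(\zeta)$ vanishes over $K'$, because $\AJ$ commutes with correspondences. So it vanishes over $K_0$. By Proposition \ref{prop:AJ}, the $\cN$-component lies in $H^1(\BP^1,j_*\cN)=0$. Therefore $\AJ(\zeta)=0$, and $\zeta=0$ by the same proposition.
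\end{proof}

\subsection{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm:BB}]
Let $\cH^1$ be the first cohomology sheaf of $\cX\to\BG_m$. After extending scalars to $\Lambda$, it is a sum of Kloosterman sheaves. So $H^1(\BP^1,j_*\cH^1)=0$ by Lemma \ref{lem:EP}.

For zero-cycles, $\Ch_0(X^n)=\BQ$ by Corollary \ref{cor:three}. The group $H^{2n-1}(X^n)$ is a sum of Tate twists of $\cH^1$, so its $L$-function has neither a zero nor a pole at the center. This proves Conjecture \ref{conj:BB} for zero-cycles. Since $C_0(1)=0$, the Jacobian of $X$ has only torsion points over $K_0$. So the same argument treats divisors on $X^n$.

For one-cycles, finite dimensionality follows from \eqref{eq:dec}, Theorem \ref{thm:vanish} and Lemma \ref{lem:gen}. Let $\cF$ be the sheaf on $\BG_m$ with generic fiber $H^{2n-3}(X^n_{\ol K},\BQ_\ell(n-1))$. The K\"unneth formula gives
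$$\cF=\bigoplus_{|I|=3}(\cH^1)^{\otimes3}(2)\ \oplus\ \cH^1(1)^{\oplus n(n-1)}.$$
By Corollary \ref{cor:three} and Proposition \ref{prop:AJ}, the Abel--Jacobi map is an isomorphism
\begin{equation}\label{eq:iso}
\Ch_1(X^n_{K_0})_{\hm}\otimes\BQ_\ell\simeq H^1(\BP^1_{\ol\kappa},j_*\cF).
\end{equation}
In particular, it is injective over $K$.

The isomorphism \eqref{eq:iso} commutes with $\Gal(\ol\kappa/\kappa)$, which acts on the left side through a finite quotient. So the multiplicity of the Frobenius eigenvalue $1$ on the right side is $\dim\Ch_1(X^n_K)_{\hm}$. By Grothendieck's formula, this multiplicity is the order of $L(H^{2n-3}(X^n),s)$ at $s=n-1$. Indeed, $H^0$ and $H^2$ of $j_*\cF$ have weights $-1$ and $1$, so they do not contribute there.

Finally, an algebraically trivial one-cycle is homologically trivial, and its components in Corollary \ref{cor:three} are algebraically trivial. They vanish by Proposition \ref{prop:alg}.
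\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The group $\Gal(\ol k/k)$ acts on the cycles $z_\lambda$ through its action on $Z(\ol k)$. By Proposition \ref{prop:AJ}, $\Ch_1(X^3_{k(t)})^\chi$ has dimension $1$ if $Z_\chi$ consists of two distinct $k$-points, and it is zero otherwise. In the first case, Lemma \ref{lem:translate} shows that it is spanned by the $\chi$-component of a translate of $\Gamma^3(X,e)$. That component is itself a combination of translates, which proves the first assertion.

It remains to count these $\chi$. Put $c_i=a_ib_i$ and $\xi_i=a_i\lambda_i$. Then $Z_\chi$ is isomorphic to the subscheme
$$Z_c=\Big\{\sum\xi_i=0,\ \sum c_i/\xi_i=0\Big\}$$
of the torus of $\BP^2$. Normalize $\xi_1=1$, and put $\eta_i=c_i/\xi_i$. A pair $(c,\xi)$ with $\xi\in Z_c(k)$ is the same as a pair of triples $\xi,\eta\in(k^\times)^3$, each of sum zero, with $\xi_1=1$. There are $(q-1)(q-2)^2$ such pairs.

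By the Jacobian criterion, $\xi$ is a double point of $Z_c$ exactly when $\eta$ is proportional to $\xi$. This happens for $(q-1)(q-2)$ pairs. If a scheme of length $2$ has one simple rational point, then it has two. So the number of $c$ for which $Z_c$ consists of two distinct $k$-points is $\frac12(q-1)(q-2)(q-3)$. Each $c$ comes from $(q-1)^3$ characters, which gives the dimension. The order of vanishing follows from Theorem \ref{thm:BB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Part (1) follows from \eqref{eq:gamma} and Theorem \ref{thm:vanish}. By Theorem \ref{thm:rank}, the translates of $\Gamma^3(X,e)$ span a space that is zero exactly when $q\leq3$. Together with Proposition \ref{prop:alg}, this gives (2).
\end{proof}

\begin{eg}
The curve $X_3$ is non-isotrivial, trigonal of genus $4$, and critical. The curve $X_4$ has genus $9$. Over $\BF_4(t)$, the space $\Ch^2(X_4^3)_{\hm}$ has dimension $81$.
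\end{eg}

\begin{rmk}
(1) Over $\BF_{q^2}(t)$, every $Z_\chi$ has only rational points. The count above then gives $\dim\Ch^2(X_q^3)_{\hm}=(q-1)^4(q^2-3q+3)$. The new classes are also diagonal cycles. Indeed, for $\mu\in\BF_{q^2}^\times$, the formula
$$(x,y)\mapsto\big(\mu x+\mu^qx^q,\ y/\mu+y^q/\mu^q\big)$$
defines a map $X_{q^2}\to X_q$. Taking $\mu=\lambda_i$ in the $i$-th factor, the computation in Lemma \ref{lem:translate} shows that $z_\lambda$ is proportional to the $\chi$-component of the image of $X_{q^2}$.

(2) The vanishing of $\Gamma^n$ is preserved under finite maps of pointed curves. So Theorem \ref{thm:diag} (1) holds for every curve dominated by some $X_q$.
\end{rmk}

\appendix
\section{Kloosterman sheaves}\label{app}

We recall here what we need from \cite{Kat} and \cite{Del}. All cohomology groups are taken over $\ol k$.

\subsection{Local and global properties}
For $c\in k^\times$, let $\cV_c$ be the sheaf on $\BG_m$ whose stalk at $t$ is $H^1_c(\BG_m,\cL_\psi(u+ct/u))$. It is the pullback of the rank two Kloosterman sheaf under $t\mapsto ct$.

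\begin{thm}[Deligne; {\cite[Theorem 4.1.1 and \S7.4]{Kat}}]\label{thm:Kl}
The sheaf $\cV_c$ is lisse of rank $2$ and pure of weight $1$. At $0$ it is tame, with unipotent monodromy. At $\infty$ both of its slopes equal $1/2$.
\end{thm}

In particular, $\cV_c$ is geometrically irreducible. Any tensor product of such sheaves is tame and unipotent at $0$, and has slopes at most $1/2$ at $\infty$.

\begin{lem}[\cite{Del}]\label{lem:weights}
Let $\cF$ be a lisse sheaf on $\BG_m$ that is pure of weight $w$. Then $\cF$ is geometrically semisimple. The group $H^1(\BP^1,j_*\cF)$ is pure of weight $w+1$. It is the quotient of highest weight $w+1$ of $H^1_c(\BG_m,\cF)$, and the subspace of lowest weight $w+1$ of $H^1(\BG_m,\cF)$.
\end{lem}

\subsection{A vanishing criterion}

\begin{lem}\label{lem:EP}
Let $\cN$ be a lisse sheaf on $\BG_{m,\ol k}$ with no nonzero constant subsheaf or quotient. Assume that it is tame at $0$, that $(\sigma-1)^2=0$ for a topological generator $\sigma$ of tame inertia at $0$, and that its slopes at $\infty$ are at most $1/2$. Then $H^1(\BP^1,j_*\cN)=0$.
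\end{lem}
\begin{proof}
The groups $H^0$ and $H^2$ of $j_*\cN$ vanish. So the Grothendieck--Ogg--Shafarevich formula gives
$$\dim H^1(\BP^1,j_*\cN)=\mathrm{Swan}_\infty(\cN)-\dim\cN^{I_0}-\dim\cN^{I_\infty},$$
where $I_0$ and $I_\infty$ are the inertia groups. The Swan conductor is at most half the rank of $\cN$. Since $(\sigma-1)^2=0$, the dimension of $\cN^{I_0}$ is at least half the rank.
\end{proof}

\end{document}
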